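\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\ua}{\underline a}
\newcommand{\ub}{\underline b}
\newcommand{\oa}{\overline a}
\newcommand{\ha}{\widehat a}
\newcommand{\hb}{\widehat b}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\textbf{Boundary contacts for non-singular random walks\\ in the quarter plane with arbitrary reflections}}
\author{Claude}
\date{Autonomous unpublished manuscript}

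\begin{document}
\maketitle

\begin{abstract}
Hoang and Raschel studied the law of the number of boundary contacts of a reflected random walk in the quarter plane when the walk is singular, and when both axes carry the same reflection. They left open the case where neither condition holds. We solve this case. Without any moment assumption, we obtain a formula of Spitzer--Baxter type for the joint law of the numbers of contacts with the two axes and the origin. It contains their two main theorems. Under irreducibility and exponential moment assumptions, we then show that the probability of $n$ contacts is equivalent to $Kn^\kappa\rho^n$, and we identify $\rho$ and $\kappa$ in all regimes, including the critical ones. The exponent $\kappa$ takes exactly the five values $-\frac32,-\frac12,0,\frac12,1$, and $\rho$ can be larger or smaller than the value suggested by the singular case.
\end{abstract}

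\section{Introduction and main results}

The subject of this paper is the total time $Z$ that a reflected random walk spends on the boundary of the quadrant, when its drift points into the quadrant.

On the half-line the question is elementary. Every contact takes place at the same point, so the walk starts afresh each time and $Z$ is geometric. In the quadrant, the contact point moves along an axis and may switch to the other one, where a different reflection applies. A large number of contacts can then be produced in several ways: the walk may travel along one of the axes, or it may linger near the corner. We compute the law of $Z$ and determine which mechanism prevails. We first describe the earlier work on which we build.

\paragraph{Boundary contacts.}
The problem comes from Hoang and Raschel \cite{HoRa-25}. In their models, a coordinate decreases by at most one at each step, and the reflection jumps are non-negative. For identical reflections on the whole boundary, they express the law of $Z$ through the survival probability of the killed walk \cite[Thm~2]{HoRa-25}. For arbitrary reflections they need the walk to be \emph{singular}, meaning that the steps $(-1,0)$, $(-1,-1)$ and $(0,-1)$ are forbidden. The compensation approach of \cite{AdWeZi-93,HoRaTa-23} then gives a series for the generating function \cite[Thm~5]{HoRa-25}, and a purely geometric decay \cite[Prop.~16]{HoRa-25}. Non-singular walks with arbitrary reflections are stated as an open problem at the end of their paper. In a related combinatorial model, paths of given length are weighted by their contacts; see \cite{BeOwRe-19}, and \cite{Bo-26} for the singular case.

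\paragraph{Functional equations in the quadrant.}
Equations of the type \eqref{eq:functional} below are classically reduced to boundary value problems, which are solved with conformal mappings. We refer to \cite{FaIaMa-17} for small steps, to \cite{CoBo-83} for unbounded positive jumps under regularity conditions on the kernel, and to \cite{KuRa-11} for the exit law of killed small-step walks. For unbounded positive jumps, the spatial asymptotics of stationary laws and Green functions are obtained in \cite{KoMi-14,Ig-23}. Those papers study decay in space rather than in the number of contacts. We borrow from them the convex geometry of the kernel and the probabilistic description of its roots.

\paragraph{Fluctuation theory.}
If the boundary is unfolded into a line, the successive contact points resemble Kemperman's oscillating random walk \cite{Ke-74}, which has one jump law on each half-line. That model is solved by Wiener--Hopf factorization, and local limit theorems for it were proved recently in \cite{PePhVo-25,EPPeWa-26}. Our contact points do not form an oscillating walk, since their increments depend on the distance to the corner. We use instead the algebraic form of Spitzer's identity \cite{Sp-56} due to Baxter \cite{Ba-60}, which only requires an algebra that splits into two subalgebras.

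\paragraph{Main results.}
In Section~\ref{sec:law}, Theorem~\ref{thm:law} gives the joint generating function of the numbers of contacts with each axis and with the origin. The walk need not be singular, the three reflection laws are unrelated, and no moments are needed. The formula involves only the reflection laws and the exit law of the killed walk. Proposition~\ref{prop:series} writes the latter as an explicit, geometrically convergent series.

In Section~\ref{sec:asymptotics}, Theorem~\ref{thm:asymptotics} gives the asymptotics of $\PP(Z=n)$ for irreducible walks with exponential moments. Proposition~\ref{prop:phase} identifies the rate and the exponent. They follow from a two-dimensional convex minimization if the step $(-1,-1)$ is absent, or if the reflection at the origin is a mixture of the other two. In the remaining case they are characterized through an explicit power series, but we do not obtain a closed form.

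In Section~\ref{sec:examples} we recover the two theorems of \cite{HoRa-25} and show that all five exponents occur.

\paragraph{Sweeping approach.}
Let $\cB$ map a measure on the quadrant to the exit law of the killed walk started from it. The coupling used in \cite{HoRa-25} for identical reflections implies that the kernel of $\cB$ is an \emph{ideal} for convolution. Measures on the boundary therefore form a commutative Banach algebra, in which each axis carries a subalgebra. The two reflections can be separated by a Wiener--Hopf factorization in this algebra. The operator $\cB$ takes the place of the Cauchy integral of the boundary value method, so that no conformal mapping is needed.

\section{The law of the number of contacts}
\label{sec:law}

\subsection{The model}

Let $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $\partial=\N_0^2\setminus\N^2$. The reflected walk is the Markov chain on $\N_0^2$ whose increments have law $(p_{k,\ell})$ in $\N^2$, law $(h_{k,\ell})$ on $\N\times\{0\}$, law $(v_{k,\ell})$ on $\{0\}\times\N$, and law $(q_{k,\ell})$ at the origin. We write $P(\alpha,\beta)=\sum p_{k,\ell}\alpha^k\beta^\ell$, and define $h(\alpha,\beta)$, $v(\alpha,\beta)$, $q(\alpha,\beta)$ in the same way. The assumptions of this section are:
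\begin{enumerate}[label=(H\arabic*),ref={\rm (H\arabic*)}]
\item\label{H1} the four families are probability distributions (\textit{normalization});
\item\label{H2} $p_{k,\ell}=0$ if $k\leq-2$ or $\ell\leq-2$ (\textit{small negative jumps});
\item\label{H3} the three reflection laws are supported in $\N_0^2$ (\textit{non-negative reflections});
\item\label{H4} under $(p_{k,\ell})$, each coordinate can take the value $-1$ and has a mean in $(0,\infty]$ (\textit{positive drift}).
\end{enumerate}
For a starting point $x=(i,j)$, let $Z^h_x$, $Z^v_x$, $Z^o_x$ count the times $n\geq0$ at which the walk is on $\N\times\{0\}$, on $\{0\}\times\N$, and at the origin. Their sum $Z_x$ is the number of boundary contacts. For $|z_h|,|z_v|,|z_o|<1$, with the convention $z^\infty=0$, put
\[
F_x(z_h,z_v,z_o)=\EE\Bigl[z_h^{Z_x^h}\,z_v^{Z_x^v}\,z_o^{Z_x^o}\Bigr].
\]

\subsection{Main result}

Let $(S'_n)$ be the free walk on $\mathbb Z^2$ with increments $(p_{k,\ell})$, started at $0$. For $x\in\N_0^2$ and $y\in\partial$, set
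\[
\tau^x=\inf\{n\geq0:x+S'_n\in\partial\},\qquad H(x,y)=\PP(\tau^x<\infty,\ x+S'_{\tau^x}=y).
\]
Write $m_{(k,\ell)}=\alpha^k\beta^\ell$. Let $\cW$ be the Banach algebra of power series in $\alpha,\beta$ with absolutely summable coefficients, equipped with the $\ell^1$ norm. The \emph{sweeping operator} is the linear contraction of $\cW$ defined by
\[
\cB m_x=\sum_{y\in\partial}H(x,y)\,m_y .
\]
It splits as $\cB f=\cB_hf+\cB_vf+\cB_of$. Here $\cB_of$ is the constant term, and $\cB_hf$, $\cB_vf$ are series without constant term in $\alpha$ alone and in $\beta$ alone. These operators do not depend on the reflections. We introduce the following elements of $\cW$:
\begin{equation}\label{eq:factors}
\begin{gathered}
L=\sum_{n\geq1}\frac{(z_hh)^n-(z_vv)^n}{n},\qquad \Phi(\alpha)=\exp(\cB_hL+\cB_oL),\qquad \Psi(\beta)=\exp(-\cB_vL),\\
W=\frac1{(1-z_hh)\,\Phi}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:law}
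Assume \ref{H1}--\ref{H3}. Let $x\in\N_0^2$ and $|z_h|,|z_v|,|z_o|<1$. Then $\cB_o\bigl(W(1-z_oq)\bigr)\neq0$, and with
\[
C=\frac{\cB_o(Wm_x)}{\cB_o\bigl(W(1-z_oq)\bigr)},\qquad M=W\bigl(m_x-C(1-z_oq)\bigr),
\]
we have
\begin{equation}\label{eq:main}
F_x(z_h,z_v,z_o)=1-(1-z_h)\,\Phi(1)\,(\cB_hM)(1)-(1-z_v)\,\Psi(1)\,(\cB_vM)(1)-(1-z_o)\,C .
\end{equation}
If $p_{-1,-1}=0$ and $x\neq(0,0)$, then $C=0$ and $M=Wm_x$.
\end{theorem}

To make \eqref{eq:main} explicit in the weights, we compute $\cB$. Let $Y(\alpha)=\sum_{k\in\mathbb Z}Y_k\alpha^k$, where $Y_k$ is the probability that $S'$ reaches the line $\mathbb Z\times\{-1\}$ and first does so at $(k,-1)$. Define $X(\beta)$ symmetrically. The cycle lemma gives
\[
Y(\alpha)=\sum_{n\geq1}\frac1n[\beta^{-1}]P(\alpha,\beta)^n,\qquad X(\beta)=\sum_{n\geq1}\frac1n[\alpha^{-1}]P(\alpha,\beta)^n .
\]
As in \cite{HoRa-25}, we write $\alpha_1=X(1)$ and $\beta_{-1}=Y(1)$. Both lie in $(0,1)$ under \ref{H4}. Let $[\alpha^>]$ extract the strictly positive powers of a Laurent series, and put, for $f\in\cW$,
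\[
T_hf=[\alpha^>]f(\alpha,Y(\alpha)),\qquad T_vf=[\beta^>]f(X(\beta),\beta).
\]

\begin{proposition}\label{prop:series}
Under \ref{H1}--\ref{H4},
\begin{equation}\label{eq:series}
\cB_h=\sum_{n\geq0}(T_hT_v)^nT_h(I-T_v),\qquad \cB_v=\sum_{n\geq0}(T_vT_h)^nT_v(I-T_h),
\end{equation}
where the $n$th terms have norm at most $2(\alpha_1\beta_{-1})^n$. Moreover,
\[
\cB_of=f(1,\beta_{-1})-(\cB_hf)(1)-(\cB_vf)(\beta_{-1}).
\]
\end{proposition}

\subsection{Properties of the sweeping operator}

We write $f\equiv g$ when $\cB f=\cB g$. Since $\cB m_y=m_y$ for $y\in\partial$, we have $f\equiv\cB f$. The proof of the next lemma is the coupling behind \cite[Thm~2]{HoRa-25}.

\begin{lemma}\label{lem:ideal}
For $f,g\in\cW$, we have $\cB(fg)=\cB(f\,\cB g)$. Hence congruences can be multiplied by elements of $\cW$, and $f\equiv g$ implies $\exp f\equiv\exp g$.
\end{lemma}

\begin{proof}
By bilinearity and continuity, we may take $g=m_x$ and $f=m_{x'}$. By \ref{H2}, $x+S'_n\in\N^2$ for $n<\tau^x$. Then also $x+x'+S'_n\in\N^2$, so $\tau^x\leq\tau^{x+x'}$. The strong Markov property at $\tau^x$ gives
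\[
H(x+x',\cdot)=\sum_{y\in\partial}H(x,y)H(y+x',\cdot),
\]
which is the stated identity. Thus $\ker\cB$ is a closed ideal, and the quotient map is a continuous algebra homomorphism.
\end{proof}

The second lemma is a form of Cohen's hitting point identity \cite{Co-92}.

\begin{lemma}\label{lem:substitution}
For $f\in\cW$, the following identities hold between Laurent series with summable coefficients:
\[
f(\alpha,Y(\alpha))=(\cB f)(\alpha,Y(\alpha)),\qquad f(X(\beta),\beta)=(\cB f)(X(\beta),\beta).
\]
If $f$ has non-negative coefficients, they can be evaluated in $[0,\infty]$ at any positive real number.
\end{lemma}

\begin{proof}
It suffices to take $f=m_x$ with $x=(i,j)$. By \ref{H2}, $\alpha^iY(\alpha)^j$ is the generating function of the point at which $x+S'$ first meets the line $\mathbb Z\times\{0\}$. This cannot happen before $\tau^x$, and the strong Markov property at $\tau^x$ gives the first identity. The second is symmetric. The last assertion follows from Tonelli's theorem.
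\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:series}]
Taking positive parts in Lemma~\ref{lem:substitution} gives $T_h=\cB_h+T_h\cB_v$ and $T_v=\cB_v+T_v\cB_h$. Hence
\[
\cB_h=T_h(I-T_v)+T_hT_v\cB_h .
\]
Both $T_h$ and $T_v$ are contractions. Moreover, $\|T_h\beta^\ell\|\leq\beta_{-1}$ and $\|T_v\alpha^k\|\leq\alpha_1$ for $k,\ell\geq1$. So $T_hT_v$ has norm at most $\alpha_1\beta_{-1}<1$ on series in $\alpha$ without constant term. Iteration gives the first series, and the second is symmetric. The formula for $\cB_o$ is Lemma~\ref{lem:substitution} at $\alpha=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:law}}

\paragraph{A functional equation.}
Let $y_1,y_2,\dots$ be the successive contact points. Let $z(y)$ be $z_h$, $z_v$ or $z_o$ according to the position of $y\in\partial$, and put $\pi_n=z(y_1)\cdots z(y_n)$, with $\pi_0=1$. The series
\begin{equation}\label{eq:mu}
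\mu=\sum_{n\geq1}\EE\bigl[\pi_{n-1}\,m_{y_n};\,Z_x\geq n\bigr]=A(\alpha)+B(\beta)+C
\end{equation}
converges in $\cW$. Here $A(0)=B(0)=0$, and for the moment $C$ denotes the constant term of $\mu$. Taking expectations in $1-\pi_{Z_x}=\sum_{n\leq Z_x}\pi_{n-1}(1-z(y_n))$ gives
\begin{equation}\label{eq:FABC}
F_x=1-(1-z_h)A(1)-(1-z_v)B(1)-(1-z_o)C .
\end{equation}
After a contact at $y$, the next contact point has generating function $\cB(hm_y)$, $\cB(vm_y)$ or $\cB q$, according to the position of $y$. Therefore $\mu=\cB(m_x+z_hhA+z_vvB+z_oqC)$, that is,
\begin{equation}\label{eq:functional}
(1-z_hh)A+(1-z_vv)B+(1-z_oq)C\equiv m_x .
\end{equation}

\paragraph{Factorization.}
By Lemma~\ref{lem:ideal},
\[
\frac{1-z_vv}{1-z_hh}=\exp L\equiv\exp(\cB L)=\frac\Phi\Psi .
\]
Consequently,
\begin{equation}\label{eq:WH}
W(1-z_hh)=1/\Phi,\qquad W(1-z_vv)\equiv1/\Psi .
\end{equation}

\paragraph{Conclusion of the proof.}
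Multiplying \eqref{eq:functional} by $W$, we obtain
\[
\frac{A(\alpha)}{\Phi(\alpha)}+\frac{B(\beta)}{\Psi(\beta)}\equiv W\bigl(m_x-C(1-z_oq)\bigr)=M .
\]
The two terms on the left are series in one variable without constant term, so $\cB$ fixes them. Hence
\[
A=\Phi\,\cB_hM,\qquad B=\Psi\,\cB_vM,\qquad \cB_o(Wm_x)=C\,\cB_o\bigl(W(1-z_oq)\bigr).
\]
Suppose that $\cB_o(W(1-z_oq))=0$. Since $W$ does not depend on $x$, we would have $\cB_o(Wm_x)=0$ for all $x\in\N_0^2$. Then $\cB_o(Wf)=0$ for all $f\in\cW$, which fails for $f=1/W$. So $C$ has the stated value, and \eqref{eq:main} follows from \eqref{eq:FABC}. Finally, if $p_{-1,-1}=0$, the origin cannot be reached from any other point, so $C=0$ for $x\neq(0,0)$. \qed

\section{Asymptotics of the number of contacts}
\label{sec:asymptotics}

\subsection{Assumptions and notation}

In this section $z_h=z_v=z_o=z$, and we add three assumptions:
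\begin{enumerate}[label=(H\arabic*),ref={\rm (H\arabic*)},start=5]
\item\label{H5} $h_{k,\ell}>0$ for some $(k,\ell)$ with $\ell>0$, $v_{k,\ell}>0$ for some $(k,\ell)$ with $k>0$, and $q_{0,0}<1$ (\textit{the walk can leave the boundary});
\item\label{H6} the walk killed on $\partial$ is irreducible on $\N^2$ (\textit{irreducibility});
\item\label{H7} $P,h,v,q$ are finite in a neighborhood of $D=\{(a,b)\in(0,\infty)^2:P(a,b)\leq1\}$ (\textit{moments}).
\end{enumerate}
Assumption \ref{H6} excludes singular walks, for which we refer to \cite[Prop.~16]{HoRa-25}. Every statement below about the horizontal axis has a vertical counterpart, which we use without comment.

\paragraph{The two axes.}
By \ref{H6}, the free walk is irreducible on $\mathbb Z^2$. So $P$ is strictly convex in logarithmic coordinates, and $D$ is compact. By \ref{H4}, $P$ takes values less than $1$, so the boundary of $D$ is a smooth curve (see also \cite[Sec.~2]{Ig-23}). The projection of $D$ on the first axis is an interval $[a_-,a_+]$ with $a_-<1<a_+$, and on it
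\[
Y(a)=\min\{b:(a,b)\in D\}.
\]
Indeed, if $b$ is this minimum, the walk with weights $p_{k,\ell}a^kb^\ell$ has non-positive vertical drift. It therefore reaches height $-1$ almost surely, which says that $Y(a)/b=1$. In particular, $Y$ is continuous on $[a_-,a_+]$, and $Y'$ tends to $-\infty$ at $a_-$ and to $+\infty$ at $a_+$. Put
\[
\varphi(\alpha)=h(\alpha,Y(\alpha)),\qquad\psi(\beta)=v(X(\beta),\beta).
\]
By \ref{H6}, all Laurent coefficients of $Y$ are positive. By \ref{H5}, the same holds for $\varphi$. Thus $\varphi$ is strictly convex as a function of $\log a$. It has a unique minimizer $a_0$, which lies in $(a_-,a_+)$, and $\varphi''(a_0)>0$. Let $b_0$ be the minimizer of $\psi$. We define
\[
\ha=1\vee a_0,\qquad\hb=1\vee b_0,\qquad\rho_h=\varphi(\ha),\qquad\rho_v=\psi(\hb).
\]
Note that $\rho_h\leq h(1,\beta_{-1})<1$ and $\rho_v\leq v(\alpha_1,1)<1$.

\paragraph{The corner.}
For $y,y'\in\partial$, let $R(y,y')$ be the probability that a contact at $y$ is followed by a next contact at $y'$. Let $\partial'$ be the set of boundary points that the reflected walk can reach from $\N^2$. By \ref{H5} and \ref{H6}, $R$ is irreducible on $\partial'$. For large $k$, the points $y=(k,0)$ and $y=(0,k)$ belong to $\partial'$ and satisfy $R(y,y)>0$, so $R$ is also aperiodic.

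For $y\in\partial'$, let $\Theta_y(z)$ be the generating function of the first return time to $y$ for the kernel $R$. Thus $\sum_nR^n(y,y)z^n=1/(1-\Theta_y(z))$. The radius of convergence of this series is
\[
1/\sigma=\sup\{z>0:\Theta_y(z)<1\}.
\]

\subsection{Main result}

Put $\rho=\sigma\vee\rho_h\vee\rho_v$, and define
\[
\gamma=\begin{cases}0&\text{if }\Theta_y(1/\rho)<1,\\1&\text{if }\Theta_y(1/\rho)=1,\ \Theta'_y(1/\rho)=\infty,\\2&\text{if }\Theta_y(1/\rho)=1,\ \Theta'_y(1/\rho)<\infty,\end{cases}
\qquad
\delta_h=\begin{cases}2&\text{if }\rho_h=\rho,\ a_0<1,\\1&\text{if }\rho_h=\rho,\ a_0=1,\\0&\text{otherwise.}\end{cases}
\]
By irreducibility, neither $\sigma$ nor $\gamma$ depends on $y\in\partial'$; see \cite{VJ-67}. Define $\delta_v$ symmetrically, and let $\delta=\delta_h\vee\delta_v$.

\begin{theorem}\label{thm:asymptotics}
Assume \ref{H1}--\ref{H7}. Then $\rho<1$, and for every $x\in\N^2$ there is $K_x\in(0,\infty)$ such that, as $n\to\infty$,
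\[
\PP(Z_x=n)\sim K_x\,n^\kappa\rho^n,\qquad\text{where}\quad
\kappa=\begin{cases}\frac{\gamma+\delta}2-1&\text{if }\gamma+\delta\geq1,\\[2pt]-\frac32&\text{if }\gamma=\delta=0.\end{cases}
\]
\end{theorem}

The corner quantities are identified as follows.

\begin{proposition}\label{prop:phase}
Assume \ref{H1}--\ref{H7}.
\begin{enumerate}[label={\rm(\roman*)}]
\item Suppose that $p_{-1,-1}=0$, or that $q$ is a convex combination of $h$ and $v$. The minimum $\rho_*$ of $h\vee v$ over $D$ is attained at a unique point $(a_*,b_*)$, and
\[
\rho=\rho_*\vee\rho_h\vee\rho_v .
\]
We have $\gamma=0$ unless $h(a_*,b_*)=v(a_*,b_*)=\rho$. In that case, $\gamma=1$ if $a_*=a_0$ or $b_*=b_0$, and $\gamma=2$ otherwise.
\item Suppose that $p_{-1,-1}>0$, with $q$ arbitrary. Then the origin belongs to $\partial'$, and $\Theta_{(0,0)}(z)$ is the Taylor series of $z\,\cB_o(Wq)/\cB_oW$, with $W$ as in \eqref{eq:factors}.
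\end{enumerate}
\end{proposition}

\subsection{Analytic continuation}

Fix $x=(i,j)\in\N^2$. We write $\mu_z=A+B+C$ for the series \eqref{eq:mu}, $\mu_z(y)$ for its coefficient of $m_y$, and $A_k=\mu_z(k,0)$. Then
\begin{equation}\label{eq:U}
\mu_z=H(x,\cdot)+z\mu_zR,\qquad U(z):=\sum_{n\geq0}\PP(Z_x>n)z^n=A(1)+B(1)+C .
\end{equation}
Put $s=\sqrt{1-\rho z}$ and $\Omega=\{|z|\leq1/\rho\}\setminus\{1/\rho\}$. We call a function of $z$ \emph{regular} if it extends holomorphically from a neighborhood of $0$ to a neighborhood of $\Omega$, and is a meromorphic function of $s$ near $s=0$.

Since $h(\ha,Y(\ha))\leq h(1,\beta_{-1})\leq h(\ha,\beta_{-1})$, we have $Y(\ha)\leq\beta_{-1}<1$. Set $\ua=\ha-\varepsilon$, $\oa=\ha+\varepsilon$ and $\ub=\hb-\varepsilon$. For every small enough $\varepsilon>0$, the following properties and their vertical counterparts hold.
\begin{enumerate}[label=(\alph*)]
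\item $[\ua,\oa]\subset(a_-,a_+)$, and $Y<1-\varepsilon\leq\ub$ on $[\ua\wedge1,\oa]$.
\item $\ha$ is the only root of $\varphi=\rho_h$ in the annulus $\ua\leq|\alpha|\leq\oa$.
\item $\ua>a_0$ if $a_0<1$, and $\ua>1$ if $a_0>1$.
\end{enumerate}
Property (a) uses the convexity of $Y$ in $\log a$. For (b), positivity of the coefficients shows that $\ha$ is the only root on the circle $|\alpha|=\ha$, and roots are isolated. Let $\cE$ be the Banach space of series $A(\alpha)+B(\beta)+C$ with finite norm $\sum_{k\geq1}|A_k|\ua^k+\sum_{\ell\geq1}|B_\ell|\ub^\ell+|C|$.

We shall use the meromorphic Fredholm theorem \cite{RiVi-69,GoSi-71}. \emph{Let $\cK$ be a meromorphic function on a domain of $\mathbb C$, whose values are compact operators on a Banach space and whose principal parts have coefficients of finite rank. If $I-\cK$ is invertible at one point, then $(I-\cK)^{-1}$ is meromorphic on the domain.}

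\begin{lemma}\label{lem:continuation}
The map $z\mapsto\mu_z$ is regular with values in $\cE$, and $s^\gamma\mu_z$ is holomorphic at $s=0$. Its value $\nu$ at $s=0$ is positive on $\partial'$, vanishes elsewhere, and satisfies $\nu R\leq\rho\nu$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Fredholm equation.} By \eqref{eq:functional} and Lemma~\ref{lem:substitution}, writing $Y$ for $Y(\alpha)$,
\begin{equation}\label{eq:N}
(1-z\varphi)A=N,\qquad N:=\alpha^iY^j-\bigl(1-zv(\alpha,Y)\bigr)B(Y)-\bigl(1-zq(\alpha,Y)\bigr)C .
\end{equation}
By (a) and \ref{H7}, both $N$ and $\varphi$ converge absolutely for $\ua\wedge1\leq|\alpha|\leq\oa$. For small $z$, so does $A=\sum_nz^n\varphi^nN$. Hence $\mu_z\in\cE$ for small $z$.

Let $\cN$ be the Banach algebra of Laurent series that converge absolutely on $\ua\leq|\alpha|\leq\oa$. By (a), $\|Y^\ell\|_{\cN}\leq Y(\ua)^\ell+Y(\oa)^\ell=o(\ub^\ell)$. So the linear part of $\mu\mapsto N$ is a compact operator from $\cE$ to $\cN$, which is polynomial in $z$. Define $\Lambda(z):\cN\to\cE$ by
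\[
\Lambda(z)N=[\alpha^>]\frac{N}{1-z\varphi},
\]
the expansion being taken on the circle $|\alpha|=\ua\vee a_0$. For small $z$, we have $A=\Lambda(z)N$, the symmetric equation for $B$, and
\[
C=H(x,0)+z\sum_{y\in\partial}\mu_z(y)R(y,0).
\]
The last sum is a continuous linear form on $\cE$, because $R((k,0),0)\leq\alpha_1^k\leq\ua^k$, and similarly on the vertical axis. Together, these three equations read
\[
\mu_z=\mu^0_z+\cK(z)\mu_z ,
\]
where $\cK(z)$ is compact and $\mu^0_z$ collects the terms depending on $x$.

If $\mu=\cK(0)\mu$, then $C=0$, $A=-[\alpha^>]B(Y)$ and $B=-[\beta^>]A(X)$. Thus $\|A\|\leq(Y(\ua)/\ub)\|B\|$ and $\|B\|\leq(X(\ub)/\ua)\|A\|$, so that $\mu=0$ by (a). Hence $I-\cK(0)$ is invertible.

\emph{Step 2: continuation of $\Lambda$.} By Wiener's lemma, $\Lambda$ is holomorphic wherever $1-z\varphi$ has no zero on the circle $|\alpha|=\ua\vee a_0$. If $a_0<1$ or $\rho_h<\rho$, then $|\varphi|<\rho$ on this circle, so $\Lambda$ is holomorphic near the closed disk $|z|\leq1/\rho$.

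Suppose now that $a_0\geq1$ and $\rho_h=\rho$. On the circle, $|\varphi|<\rho$ except at $a_0$, so $\Lambda$ is holomorphic near $\Omega$. By (b) and $\varphi'(a_0)=0<\varphi''(a_0)$, for small $s$ the zeros of $1-z\varphi$ in the annulus are $\omega(s)$ and $\omega(-s)$. Here $\omega$ is holomorphic and real for real $s$, with $\omega(0)=a_0$ and $\omega'(0)>0$. For small $s>0$ and $k\geq1$, the residue theorem gives
\begin{equation}\label{eq:residue}
[\alpha^k]\Lambda(z)N=\frac{N(\omega(s))}{z\,\omega(s)\varphi'(\omega(s))}\,\omega(s)^{-k}+\frac1{2\pi\mathrm i}\oint_{|\alpha|=\oa}\frac{N(\alpha)}{1-z\varphi(\alpha)}\,\frac{d\alpha}{\alpha^{k+1}} .
\end{equation}
Since $\ua<a_0<\oa$, this formula extends $\Lambda$ meromorphically to a disk around $s=0$, with a simple pole whose residue has rank one.

We apply the Fredholm theorem first on a connected neighborhood of $\Omega$. In particular, $I-\cK$ is invertible for some arbitrarily small $s>0$, so we can apply it again on a disk around $s=0$. Thus $\mu_z$ is meromorphic on both sets.

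\emph{Step 3: the poles.} The coefficients $\mu\mapsto\mu(y)$ are continuous linear forms that separate the points of $\cE$. So the order of a pole of $\mu_z$ is the largest order among its coefficients. Those with $y\notin\partial'$ vanish. For $y\in\partial'$,
\[
\mu_z(y)=\frac{\Theta_{x,y}(z)}{1-\Theta_y(z)},
\]
where $\Theta_{x,y}$ is the generating function of the number of contacts preceding the first visit to $y$. The walk can go from $y$ to $x$ without returning to $y$. Hence, for some $c>0$ and $k\geq1$,
\[
0<cz^k\Theta_{x,y}(z)\leq\Theta_y(z)\leq1,\qquad0<z\leq1/\sigma .
\]
Both series are therefore continuous on $|z|\leq1/\rho$. By aperiodicity, $\Theta_y\neq1$ on $\Omega$, so $\mu_z$ has no pole in $\Omega$.

As $s\downarrow0$, meromorphy gives $1-\Theta_y(z)\asymp s^d$ for an integer $d\geq0$. If $\gamma=0$, then $d=0$. If $\gamma=2$, then $d=2$. If $\gamma=1$, then $0<d<2$. So $d=\gamma$ in all cases, and $\nu(y)>0$. Finally, $\nu R\leq\rho\nu$ follows from \eqref{eq:U} and Fatou's lemma.
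\end{proof}

\subsection{Proof of Theorem~\ref{thm:asymptotics}}

We need to know that the leading singular terms do not cancel. This will follow from a lower bound on $\nu$.

\begin{lemma}\label{lem:slow}
If $\rho_h=\rho$, then $\sum_k\nu(k,0)\,t^k=\infty$ for every $t>\ha$.
\end{lemma}

\begin{proof}
We may assume $t\leq\oa$. Note that $t>1$ and $\varphi(t)>\rho$. Apply Lemma~\ref{lem:substitution} to $f=\alpha^kh$ at a point $r\in\{\ha,t\}$. Since $Y(r)<1$, we get for $k\geq1$
\[
\varphi(r)r^k-1\leq\sum_{k'\geq1}R\bigl((k,0),(k',0)\bigr)r^{k'}\leq\varphi(r)r^k .
\]
For $\lambda>0$, let $u(k,0)=(t^k-\lambda\ha^k)^+$ for $k\geq1$, and let $u=0$ on the rest of $\partial$. Then
\[
Ru(k,0)\geq\rho\,(t^k-\lambda\ha^k)+(\varphi(t)-\rho)t^k-1 .
\]
Choose $\lambda$ so large that $u(k,0)>0$ forces both $(k,0)\in\partial'$ and $(\varphi(t)-\rho)t^k>1$. Then $Ru\geq\rho u$, with strict inequality on the non-empty support of $u$. If $\nu u=\sum_y\nu(y)u(y)$ were finite, we would get $\rho\,\nu u\geq\nu Ru>\rho\,\nu u$. Hence $\nu u=\infty$, which proves the lemma.
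\end{proof}

\begin{lemma}\label{lem:orders}
The function $A(1)$ of $z$ is regular, and $A(1)\asymp s^{-\gamma-\delta_h}$ as $s\downarrow0$. If $\rho_h=\rho$ and $a_0\geq1$, then $A(a_0)\asymp s^{-\gamma-1}$, and for large $k$ the derivative of $s^\gamma A_k$ with respect to $s$ does not vanish at $s=0$.
\end{lemma}

\begin{proof}
If $a_0>1$, then $\mu\mapsto A(1)$ is continuous on $\cE$ by (c). If $a_0\leq1$, then \eqref{eq:N} gives
\begin{equation}\label{eq:A1}
A(1)=\frac{N(1)}{1-z\rho_h}.
\end{equation}
By Lemma~\ref{lem:continuation}, $N$ is regular with values in $\cN$, and $s^\gamma N$ is holomorphic at $s=0$. So $A(1)$ is regular in both cases. If $a_0>1$ or $\rho_h<\rho$, we also get $A(1)=O(s^{-\gamma})$. The matching lower bound comes from $A(1)\geq A_k$ with $(k,0)\in\partial'$. This settles the order of $A(1)$ when $\delta_h=0$.

Suppose that $\rho_h=\rho$ and $a_0<1$. Let $N_0\in\cN$ be the value of $s^\gamma N$ at $s=0$. By analytic continuation of \eqref{eq:N},
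\[
\sum_{k\geq1}\nu(k,0)\alpha^k=\frac{N_0(\alpha)}{1-\varphi(\alpha)/\rho},\qquad|\alpha|=\ua .
\]
In the annulus, the denominator vanishes only at $\alpha=1$, and this zero is simple. If $N_0(1)$ were zero, we could move the contour to $|\alpha|=\oa$ and obtain $\nu(k,0)=O(\oa^{-k})$, contradicting Lemma~\ref{lem:slow}. So $N_0(1)\neq0$, and \eqref{eq:A1} gives $A(1)\asymp s^{-\gamma-2}$.

Suppose finally that $\rho_h=\rho$ and $a_0\geq1$. By \eqref{eq:residue},
\begin{equation}\label{eq:Ak}
s^\gamma A_k=c(s)\,\omega(s)^{-k}+r_k(s),
\end{equation}
where $c$ is meromorphic, and the $r_k$ are holomorphic and uniformly $O(\oa^{-k})$ on a fixed disk around $s=0$. The case $k=1$ shows that $c$ is holomorphic at $0$. Lemma~\ref{lem:slow} shows that $c(0)\neq0$. Summing \eqref{eq:Ak} against $a_0^k$, we find for small $s>0$
\[
s^\gamma A(a_0)=\frac{c(s)\,a_0}{\omega(s)-a_0}+O(1)\asymp\frac1s .
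\]
This includes the case $\delta_h=1$. By Cauchy's estimate, the derivative of \eqref{eq:Ak} at $s=0$ is
\[
a_0^{-k}\bigl(c'(0)-k\,c(0)\,\omega'(0)/a_0\bigr)+O(\oa^{-k}),
\]
which is non-zero for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
Suppose first that $\rho>\rho_h\vee\rho_v$, so that $\rho=\sigma$. By Step~2 above, $\mu_z(y)$ is then meromorphic in $z$ at $1/\sigma$. For $y\in\partial'$, this point is its radius of convergence, hence a singularity by Pringsheim's theorem, hence a pole. Thus $\gamma=2$. On the other hand, $\Theta_y(1)<1$: the walk can go from $y$ to a point $(k,\ell)$ with $\alpha_1^k+\beta_{-1}^\ell<1$, and then avoid $\partial$ forever. Therefore $\rho<1$. If $\rho=\rho_h\vee\rho_v$, we already know that $\rho<1$.

By \eqref{eq:U} and Lemmas~\ref{lem:continuation} and~\ref{lem:orders}, $U$ is regular. Its three summands are non-negative for $0<z<1/\rho$, so $U\asymp s^{-\gamma-\delta}$. A regular function is holomorphic in a $\Delta$-domain at $1/\rho$, so singularity analysis \cite[Thms~VI.1 and~VI.3]{FlSe-09} applies. It says that a term $(1-\rho z)^{-\theta}$, with $\theta\notin-\N_0$, contributes $(1+o(1))\,n^{\theta-1}\rho^n/\Gamma(\theta)$ to the $n$th coefficient, and that an error $O(|1-\rho z|^{-\theta})$ contributes $O(n^{\theta-1}\rho^n)$. If $\gamma+\delta\geq1$, we obtain
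\begin{equation}\label{eq:tail}
\PP(Z_x>n)\sim K'_x\,n^\kappa\rho^n,\qquad K'_x>0 .
\end{equation}

Now let $\gamma=\delta=0$. By the first paragraph, we may assume $\rho=\rho_h$, and then $a_0>1$. We have $U=u_0+u_1s+u_2s^2+O(s^3)$. Both $A_k$ and $U-A_k$ increase with $z$ on $(0,1/\rho)$, so their derivatives in $s$ at $0$ are non-positive. For large $k$ the first one is non-zero by Lemma~\ref{lem:orders}. Hence $u_1<0$, and \eqref{eq:tail} holds with $\kappa=-\frac32$.

Since $\rho<1$, taking differences in \eqref{eq:tail} gives the theorem with $K_x=(1/\rho-1)K'_x$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:phase}}

For (ii), start the walk at the origin. The constant term of \eqref{eq:mu} is then $1/(1-\Theta_{(0,0)}(z))$. By the proof of Theorem~\ref{thm:law}, it also equals $\cB_oW/(\cB_oW-z\cB_o(Wq))$, which gives the formula. We turn to (i).

\paragraph{The minimizer.}
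The function $h\vee v$ is convex in logarithmic coordinates and non-decreasing in each variable. By \ref{H5}, it decreases strictly when both variables do. So no minimizer is interior to $D$. Since $D$ is strictly convex in logarithmic coordinates, the minimizer is unique. It satisfies $b_*=Y(a_*)$, for otherwise the points $(a_*,b)$ with $Y(a_*)<b<b_*$ would be interior minimizers. Likewise $a_*=X(b_*)$. Also $\rho_*<1$, because $(t,t)\in D$ for $t<1$ close to $1$.

Let $h_*,v_*,q_*$ be the values of $h,v,q$ at $(a_*,b_*)$, and let $w(k,\ell)=a_*^kb_*^\ell$. By Lemma~\ref{lem:substitution}, $Hw=w$, and $Rw/w$ equals $h_*$, $v_*$ or $q_*$ according to the position on $\partial$. Under either hypothesis of (i), it follows that $Rw\leq\rho_*w$ on $\partial'$. Hence $\sigma\leq\rho_*$.

If $\rho_*<\rho_h\vee\rho_v$, then $\sigma<\rho$ and $\gamma=0$, as claimed. From now on we assume $\rho_*\geq\rho_h\vee\rho_v$, so that $\rho\leq\rho_*$. Summing the first identity of \eqref{eq:U} against $w$ gives
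\begin{equation}\label{eq:conservation}
(1-zh_*)A(a_*)+(1-zv_*)B(b_*)+(1-zq_*)C=w(x),\qquad0<z<1/\rho_*,
\end{equation}
where the three terms are finite and non-negative.

\paragraph{The case $h_*\neq v_*$.}
Say $h_*>v_*$. Then $a_*$ is a local minimizer of $\varphi$, so $a_*=a_0$ and $\rho_*=\varphi(a_0)\leq\rho_h$. Thus $\rho=\rho_*$. By \eqref{eq:conservation}, $B(b_*)$ stays bounded as $z\uparrow1/\rho$, so $\gamma=0$.

\paragraph{The case $h_*=v_*$.}
Now \eqref{eq:conservation} becomes
\begin{equation}\label{eq:conservation2}
A(a_*)+B(b_*)+C=\frac{w(x)}{1-z\rho_*}.
\end{equation}
We claim that $a_*\leq a_0$ and $b_*\leq b_0$. Suppose that $a_*>a_0$. Since $\varphi(a_*)=\rho_*\geq\varphi(\ha)$, we get $a_*\geq\ha\geq1$. As $\rho_*<1$, this forces $b_*<1\leq\hb$. Then $\psi(b_*)=\rho_*\geq\psi(\hb)$ gives $b_*<b_0$. Take $b$ slightly larger than $b_*$, and let $a=X(b)$. We have $v(a,b)=\psi(b)<\rho_*$, so $a<a_*$ by monotonicity of $v$. By continuity, $a>a_0$. At the point $(a,Y(a))\in D$, we then have $h=\varphi(a)<\rho_*$ and $v\leq v(a,b)<\rho_*$. This contradiction proves the claim.

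If $a_*<a_0$ and $b_*<b_0$, choose $\varepsilon$ such that $a_*<\ua$ and $b_*<\ub$. The left side of \eqref{eq:conservation2} is then a continuous linear form in $\mu_z\in\cE$. Lemma~\ref{lem:continuation} gives first $\rho=\rho_*$ and then $\gamma=2$.

If $a_*=a_0$, then $\rho_*=\varphi(a_0)\leq\rho_h\leq\rho\leq\rho_*$. These numbers are therefore equal, and $a_0\geq1$. Lemma~\ref{lem:orders} gives $A(a_*)\asymp s^{-\gamma-1}$. The same holds for $B(b_*)$ if $b_*=b_0$, while $B(b_*)=O(s^{-\gamma})$ if $b_*<b_0$. Comparing with \eqref{eq:conservation2}, we find $\gamma+1=2$. The case $b_*=b_0$ is symmetric. \qed

\section{Various examples}
\label{sec:examples}

Throughout this section $z_h=z_v=z_o=z$.

\subsection{Identical reflections and singular walks}

If $h=v=q$, then $L=0$, $\Phi=\Psi=1$ and $W=1/(1-zq)$. Formula \eqref{eq:main} reduces to $\PP(Z_x>n)=\cB(m_xq^n)(1,1)$, which is \cite[Thm~2]{HoRa-25}.

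Now assume \ref{H1}--\ref{H4}, let the walk be singular, and let $x=(i,j)\neq(0,0)$. The sum of the coordinates never decreases, so $X$ and $Y$ are power series without constant term. On series vanishing at $(0,0)$, the operators $T_h$ and $T_v$ are therefore plain substitutions. Put $\alpha_0=\beta_0=1$, and $\alpha_m=X(\beta_{m-1})$, $\beta_m=Y(\alpha_m)$ for $m\geq1$. By \eqref{eq:series},
\[
-(1-z)\Psi(1)(\cB_vM)(1)=\sum_{m\geq1}\bigl(d_m\alpha_m^i\beta_{m-1}^j+c_m\alpha_m^i\beta_m^j\bigr),
\]
where $d_m=-(1-z)\Psi(1)W(\alpha_m,\beta_{m-1})$ and $c_m=(1-z)\Psi(1)W(\alpha_m,\beta_m)$. By Lemma~\ref{lem:substitution}, both relations in \eqref{eq:WH} are equalities at these points. With $c_0=1$, they give
\[
d_{m+1}=-c_m\frac{1-zv(\alpha_m,\beta_m)}{1-zv(\alpha_{m+1},\beta_m)},\qquad c_m=-d_m\frac{1-zh(\alpha_m,\beta_{m-1})}{1-zh(\alpha_m,\beta_m)} .
\]
These are the compensation coefficients of \cite{HoRa-25}. The term of \eqref{eq:main} containing $\cB_h$ gives the other half of their series in the same way. So \cite[Thm~5]{HoRa-25} holds for every singular walk with positive drift, without moment assumptions.

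\subsection{The simple walk with arbitrary reflections}

Take $p_{1,0}=p_{0,1}=\frac38$ and $p_{-1,0}=p_{0,-1}=\frac18$. This walk is treated in \cite[Sec.~4.2]{HoRa-25} for identical reflections. Here $Y$ is the small root of $3Y+1/Y=8-3\alpha-1/\alpha$, and $Y(1/(3\alpha))=Y(\alpha)$ on $\frac13\leq|\alpha|\leq1$. Subtracting the identities of Lemma~\ref{lem:substitution} at $\alpha$ and at $1/(3\alpha)$, we obtain
\[
\cB_hf=[\alpha^>]\Bigl(f\bigl(\alpha,Y(\alpha)\bigr)-f\bigl(\tfrac1{3\alpha},Y(\alpha)\bigr)\Bigr).
\]
This formula and its vertical counterpart replace the series \eqref{eq:series} in Theorem~\ref{thm:law}.

Let the reflections satisfy \ref{H5} and \ref{H7}. Since $Y$ increases beyond $1/\sqrt3$, we have $a_0,b_0\leq1/\sqrt3$. Since $(\frac13,\frac13)\in D$, we have $\rho_*\leq\rho_h\vee\rho_v$. Hence
\[
\rho=h(1,\tfrac13)\vee v(\tfrac13,1),\qquad\delta=2 .
\]
By Proposition~\ref{prop:phase}, $\gamma\neq0$ requires $(a_*,b_*)=(\frac13,\frac13)$ and $h_*=v_*=\rho$. This forces $h$ to depend only on $\beta$, $v$ to depend only on $\alpha$, and $\rho_h=\rho_v$. Conversely, these three conditions give $\gamma=2$, because no point of $D$ has both coordinates below $\frac13$, and $a_0=b_0=1/\sqrt3$. Thus $\kappa=1$ for normal reflections with $\rho_h=\rho_v$, and $\kappa=0$ for all other reflections.

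\subsection{Kreweras walks}

For singular walks, the decay rate is always $h(1,\beta_{-1})\vee v(\alpha_1,1)$, by \cite[Prop.~16]{HoRa-25}. Walks with steps $(1,1)$, $(-1,0)$, $(0,-1)$ show that in general this value is neither an upper nor a lower bound.

First take $p_{1,1}=\frac12$, $p_{-1,0}=p_{0,-1}=\frac14$, $h=\beta$ and $v=\alpha$. Then $h(1,\beta_{-1})=v(\alpha_1,1)=\frac12$. By symmetry, $\rho_*$ is the smallest positive root of $P(t,t)=1$, that is, of $t^3-2t+1=0$. The corner dominates, and
\[
\PP(Z_x=n)\sim K_x\Bigl(\frac{\sqrt5-1}2\Bigr)^n .
\]

Next take $(p_{1,1},p_{-1,0},p_{0,-1})=(\frac{14}{23},\frac7{23},\frac2{23})$, $h=\beta$ and $v=\alpha^k\beta^\ell$ with $k\geq1$. Then $\alpha_1=\frac12$ and $\beta_{-1}=\frac17$. The lowest point of $D$ is $(2,\frac18)$, so $a_0=2$ and $\rho_h=\frac18$. Since $X'(1)=\frac5{14}>0$, we have $b_0<1$ and $\rho_v=2^{-k}$. Whenever $v(2,\frac18)\leq\frac18$, the minimizer is $(a_*,b_*)=(2,\frac18)$ and $\rho_*=\frac18$. In the four cases below, $\rho=\frac18$, which is smaller than $h(1,\beta_{-1})=\frac17$.
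\[
\begin{array}{c|cc|cc|c}
(k,\ell)&\rho_v&v(2,1/8)&\gamma&\delta&\kappa\\\hline
(4,3)&1/16&1/32&0&0&-3/2\\
(6,3)&1/64&1/8&1&0&-1/2\\
(3,3)&1/8&1/64&0&2&0\\
(3,2)&1/8&1/8&1&2&1/2
\end{array}
\]
Together with the simple walk, these models realize all five exponents of Theorem~\ref{thm:asymptotics}.

\end{document}
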